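\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\sg}{\operatorname{sign}}
\newcommand{\pw}[2]{\left\lfloor #1\right\rceil^{#2}}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{define}{\bf Definition}
\newtheorem{montheo}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{rem}{\bf Remark}

\title{\LARGE \bf Higher order super-twisting for general perturbed chains of integrators: fixed time, optimal gain and unknown bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We solve the general case of the Higher Order Super-Twisting (HOST) problem left open by Chitour, Harmouche and Laghrouche. The system is a chain of integrators of any length, with an uncertain Lipschitz control coefficient and a Lipschitz, possibly unbounded, additive perturbation. We show that a time-invariant controller with one integral term and a continuous control signal brings every trajectory to the origin before an arbitrarily prescribed time. No smallness condition is required. We also determine the least possible amplitude of the discontinuity in the integral term, and our controller attains it. A second controller, which depends only on the length of the chain, gives exact finite-time convergence when all the bounds and the sign of the control coefficient are unknown. The proofs use explicit Lyapunov functions of maximum type.
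\end{abstract}

\section{Introduction}

The super-twisting algorithm \cite{Levant93,MorenoOsorio} rejects a Lipschitz perturbation exactly, in finite time and with a continuous control signal. It does so by placing the discontinuity of the sliding mode controller behind an integrator. For an output of relative degree $r$, the corresponding problem concerns the perturbed chain of integrators
\begin{equation}\label{chain}
\dot z=J_rz+(\gamma(t)u+\varphi(t))e_r,\qquad z\in\R^r,\quad u\in\R,
\end{equation}
where $\gamma$ and $\varphi$ are unknown Lipschitz functions such that
\begin{equation}\label{class}
0<\gamma_m\le\gamma\le\gamma_M,\qquad |\dot\gamma|\le\overline\gamma,\qquad |\dot\varphi|\le\overline\varphi .
\end{equation}
One looks for a continuous control, made of a proportional term and an integral term, which uses only the measurement of $z$ and drives $z$ to zero in finite time.

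Kamal et al. \cite{Kamal} proposed to feed a super-twisting loop with a terminal sliding variable, with convergence proofs in low order. Chitour, Harmouche and Laghrouche \cite{CHL} constructed a homogeneous HOST controller for every $r$. They treat constant $\gamma$, and their continuous controller also handles a varying $\gamma$ if $1-\gamma_m/\gamma_M$ is small and $\varphi$ is bounded. They leave the general case \eqref{class} open. Further homogeneous designs of arbitrary order were obtained by Mercado-Uribe and Moreno \cite{MM} and in \cite{MMPE}. Variable gains and perturbations depending on both time and state have been studied for relative degree one \cite{Gonzalez,Castillo,Haimovich}. When the bounds are unknown, increasing gains are used in \cite{ACTA} for $r=2$. For arbitrary $r$, the adaptive HOST controller of \cite{COLF} assumes that $\gamma$ is a positive constant and reaches a prescribed neighborhood of the origin. Another route to a continuous control is to take $\dot u$ as the input. It requires $\dot z_r$, hence an exact differentiator such as that of \cite{LevantLivne}, and we do not follow it.

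The difficulty of the general case can be read on the input which holds \eqref{chain} at the origin, namely $u_*:=-\varphi/\gamma$. Since $\dot u_*=-(\dot\varphi+\dot\gamma u_*)/\gamma$, the bounds \eqref{class} only give
\begin{equation}\label{omega0}
|\dot u_*|\le\omega_0(u_*),\qquad \omega_0(v):=\frac{\overline\varphi+\overline\gamma|v|}{\gamma_m},
\end{equation}
and $\dot u_*$ may be unbounded. The integrand of a homogeneous HOST controller has degree zero and is bounded. Hence no tuning of the constant gains of such a controller covers \eqref{class}.

Our results hold for every $r$ and are as follows.
\begin{itemize}
\item For a suitable homogeneous sliding variable $s(z)$, the controller
\[
u=v-\ell(1+|v|)\pw{s}{1/2},\qquad \dot v\in-\ell(1+|v|)\sg(s)
\]
stabilizes \eqref{chain}--\eqref{class} globally in finite time as soon as the single gain $\ell$ is large enough (Theorem~\ref{th2}).
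\item For any HOST controller solving the problem, $\dot v$ must range over at least $[-\omega_0(v),\omega_0(v)]$ at $z=0$ (Proposition~\ref{lower}). Our main result, Theorem~\ref{th3}, gives a controller with exactly that range. Its settling time is at most a prescribed $T>0$ for all initial conditions and all admissible perturbations. Only \eqref{omega0} and $\gamma\ge\gamma_m$ are used, so that $\gamma$ may be discontinuous and unbounded.
\item With a gain $\ell$ which is modified finitely many times, the first controller gives exact finite-time convergence without knowledge of any bound or of the sign of $\gamma$ (Theorem~\ref{th4}).
\end{itemize}

Several ingredients are borrowed. The structure of the basic loop comes from \cite{Kamal}. Taking a maximum of Lyapunov functions is classical in small-gain theory \cite{JMW}. Combining low and high powers to obtain a fixed settling time is the method of \cite{APA,Polyakov12}, and trying a sequence of gains goes back to \cite{FuBarmish}. Our sliding variables are built from Korobov's controllability function \cite{Korobov}, also known as an implicit Lyapunov function \cite{PEP}.

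Section~\ref{sec2} starts with a stability theorem for arbitrarily varying gains, continues with the three results above, and ends with the construction of the sliding variables. Section~\ref{sec3} contains examples.

{\bf Notations.} The canonical basis of $\R^m$ is $e_1,\dots,e_m$, and $J_me_i=e_{i-1}$ with $e_0=0$. The function $\sg$ is multivalued at zero, with $\sg(0)=[-1,1]$, and $\pw{y}{a}=|y|^a\sg(y)$ for $a>0$. We write $z=(x,z_r)$ with $x\in\R^{r-1}$, and $\LL=\sum_{i<r}z_{i+1}\partial_i$. Thus $\dot f=\LL f+\dot z_r\,\partial_rf$ along \eqref{chain}. Homogeneity refers to the dilations $z_i\mapsto\vep^{r+2-i}z_i$, the integral variable having weight one, and $\|z\|=\sum_i|z_i|^{1/(r+2-i)}$. Solutions of differential inclusions are locally absolutely continuous, and relations involving time derivatives hold almost everywhere. For the inclusions below, solutions exist locally, are locally Lipschitz, and can be continued as long as they stay bounded \cite{Filippov}. Our statements concern all solutions.

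\section{Higher order super-twisting feedbacks for a perturbed chain of integrators}\label{sec2}

We regard $z_r$ as a virtual control for the first $r-1$ integrators, and we apply a super-twisting loop to the difference between $z_r$ and a stabilizing feedback $\alpha(x)$.

\subsection{Stabilization of a chain of integrators with variable gains}

\begin{define}\label{def}
{\it Let $h:\R_+\to\R_+$ be continuous and vanish only at zero. Let $\alpha$ and $V$ be continuous on $\R^{r-1}$ and $C^1$ outside the origin, with $V$ positive definite and proper. Set
\[
s(z):=z_r-\alpha(x).
\]
The pair $(\alpha,V)$ is $h$-admissible if there exist $c,C>0$ such that, for $x\neq0$,
\begin{description}
\item[$(i)$] $|\alpha|\le CV$ and $|\LL\alpha|+|\LL V|\le C(1+|z_r|/V)\,h(V)$;
\item[$(ii)$] $\LL V\le-c\,h(V)$ whenever $|s|\le2V$.
\end{description}
It is a homogeneous pair if, in addition, $h(S)=\sqrt S$ and $\alpha,V$ are homogeneous of degree two.}
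\end{define}

For $r=1$ we take $\alpha=V=0$ and $c=C=1$. For $r\ge2$, admissible pairs are constructed in Subsection~\ref{sec:pairs}. The derivative of $s$ may be singular along $x=0$. The next lemma provides an equivalent variable without that singularity.

\begin{lemma}\label{lem1}
Let $(\alpha,V)$ be $h$-admissible and $C_1:=C(1+4C)(1+8C)$. There exists a continuous function $\sigma$ on $\R^r$, $C^1$ outside the origin, which has the sign of $s$ and verifies, for $z\ne0$,
\begin{equation}\label{sigma}
\tfrac12|s|\le|\sigma|\le\tfrac32|s|,\qquad \partial_r\sigma\ge\tfrac12,\qquad |\LL\sigma|\le C_1h(V).
\end{equation}
For a homogeneous pair, $\sigma$ is homogeneous of degree two.
\end{lemma}

{\bf Proof of Lemma~\ref{lem1}.} Let $\chi:\R\to[0,1]$ be $C^1$, equal to one on $[-4C,4C]$ and to zero outside $[-8C,8C]$, with $|\chi'|\le1/(2C)$. Set $\sigma=z_r-\chi(z_r/V)\alpha$ if $x\ne0$, and $\sigma=z_r$ otherwise. This function is continuous since $|\alpha|\le CV$. It equals $z_r$ near every point with $x=0$ and $z_r\neq0$, so it is $C^1$ outside the origin.

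Let $x\ne0$. Then $|\partial_r\sigma-1|\le1/2$, and $\sigma$ vanishes at $z_r=\alpha(x)$. This gives the sign of $\sigma$ and the first two estimates. Finally,
\[
\LL\sigma=-\chi\,\LL\alpha+\chi'\,\frac{z_r}{V}\,\frac{\alpha}{V}\,\LL V
\]
vanishes unless $|z_r|\le8CV$, and Item $(i)$ gives the last estimate. $\blacksquare$

\begin{lemma}\label{lem2}
Let $z(\cdot)$ be locally Lipschitz on an interval, with $\dot z_i=z_{i+1}$ for $i<r$. Assume that $\epsilon\dot z_r\ge2m+2C_1h(V)$, where $\epsilon\in\{-1,1\}$ and $m(\cdot)$ is continuous and positive. Then $\epsilon\dot\sigma\ge m$, and $\epsilon(\sigma(t')-\sigma(t))\ge\int_t^{t'}m$ for $t\le t'$. In particular, $\sigma$ vanishes at most once.
\end{lemma}

{\bf Proof of Lemma~\ref{lem2}.} Since $z_r$ is strictly monotone, $z$ vanishes at most once. Away from that time, $\sigma$ is locally Lipschitz and \eqref{sigma} gives $\epsilon\dot\sigma\ge m$. The integral inequality follows by continuity. $\blacksquare$

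Consider now the differential inclusion
\begin{equation}\label{core}
\dot z=J_rz+g(t)\big(\xi-k_P(t)\pw{s}{1/2}\big)e_r,\qquad \dot\xi\in-k_I(t)\sg(s)+d(t).
\end{equation}
The functions $g,k_P,k_I,d$ are only assumed to be measurable and locally bounded on the interval where the solution is considered. They may therefore depend on the solution itself.

\begin{montheo}\label{th1}
Let $(\alpha,V)$ be a homogeneous pair. Assume that, for some positive constants $g_0,\kappa,k$,
\begin{equation}\label{gains}
g\ge g_0,\quad k_I\ge|d|+\kappa,\quad g_0k\ge4C_1,\quad k_P\ge3k,\quad g_0k\,k_P\ge48\,k_I .
\end{equation}
Set $y=\pw{\sigma}{1/2}$, $\zeta=\xi/k$ and $\delta=\min\{c/2,\,C_1/2,\,\kappa/k\}$. Then the function
\begin{equation}\label{W1}
W(z,\xi)=\max\big\{\sqrt V,\ |y|,\ |\zeta|,\ |\zeta-y|\big\}
\end{equation}
is continuous, positive definite and homogeneous of degree one. Along every solution of \eqref{core},
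\begin{equation}\label{decay}
W(t)\le\max\{0,\ W(t_0)-\delta(t-t_0)\},\qquad t\ge t_0 .
\end{equation}
\end{montheo}

{\bf Proof of Theorem~\ref{th1}.} Only \eqref{decay} requires an argument. Let $\Omega$ be the set of times where $W>0$, and let $Z\subset\Omega$ be the relatively closed subset where $\sigma=0$ and $|\zeta|=W$.

Let $t_*\in Z$. Then $s(t_*)=0$ and $g_0|\xi(t_*)|\ge4C_1W(t_*)$. Near $t_*$ one therefore has
\[
\sg(\xi(t_*))\,\dot z_r\ge3C_1W(t_*),\qquad 2C_1\sqrt V\le\tfrac52C_1W(t_*).
\]
By Lemma~\ref{lem2}, $t_*$ is an isolated zero of $\sigma$. Hence $Z$ is discrete.

Next take a time in $\Omega\setminus Z$. If $\sigma=0$ there, then $W=\sqrt V$ nearby. If $\sigma\ne0$, then $y$ and $\zeta$ are Lipschitz nearby. So is $\sqrt V$, unless $x=0$, in which case it does not realize the maximum nearby. Thus, on $\Omega\setminus Z$, $W$ is locally a maximum of finitely many Lipschitz functions. Almost everywhere, its derivative is that of a term realizing the maximum. We show that this derivative is at most $-\delta$.

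If $W=\sqrt V$, then $|s|\le2|\sigma|\le2V$, and Item $(ii)$ gives $\dot W\le-c/2$. Otherwise $y\ne0$. We treat $y>0$, the case $y<0$ being the same with reversed signs. Write $k_P\pw{s}{1/2}=qy$ and $\tilde g=g\,\partial_r\sigma$. By \eqref{sigma} and \eqref{gains},
\[
q\ge\tfrac23k_P\ge2k,\qquad \tilde g\ge g_0/2,\qquad |\LL\sigma|\le C_1W\le\tilde gkW/2 .
\]
It follows that
\begin{equation}\label{ydot}
2y\dot y=\dot\sigma\le\tilde g\,\big(k\zeta-qy+kW/2\big).
\end{equation}
Since $y>0$, three cases remain.
\begin{itemize}
\item If $W=\zeta$, then $\dot W=(-k_I+d)/k\le-\kappa/k$.
\item If $W=y$, then $\zeta\le y$, and \eqref{ydot} gives $\dot W\le-\tilde gk/4\le-C_1/2$.
\item If $W=y-\zeta$, then $k\zeta-qy=-kW-(q-k)y\le-kW-qy/2$. Hence \eqref{ydot} gives $\dot y\le-\tilde gq/4\le-g_0k_P/12$. On the other hand, $|\dot\zeta|\le2k_I/k\le g_0k_P/24$. Therefore $\dot W\le-g_0k_P/24\le-C_1/2$.
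\end{itemize}
By continuity, $W(t)+\delta t$ is nonincreasing on every component of $\Omega$, and this proves \eqref{decay}. $\blacksquare$

\begin{rem}\label{rem1}
Apply $u=v-k_P\pw{s}{1/2}$, $\dot v\in-k_I\sg(s)$ to \eqref{chain}, with constant gains. This is \eqref{core} with $g=\gamma$, $\xi=v-u_*$ and $d=-\dot u_*$. Taking $k=k_P/3$, one gets global finite-time stability for every measurable, locally bounded $\gamma\ge\gamma_m$ and every Lipschitz $u_*$, provided that
\[
k_I>\|\dot u_*\|_\infty,\qquad k_P\ge12\max\big\{C_1/\gamma_m,\ \sqrt{k_I/\gamma_m}\big\}.
\]
Controllers of arbitrary order for a Lipschitz $u_*$ are known \cite{CHL,MM}. The feature of Theorem~\ref{th1} that we need below is that a single function $W$ serves all the gains verifying \eqref{gains}, however large and rapidly varying they are.
\end{rem}

\subsection{Stabilization of a perturbed chain of integrators: arbitrary bounds}

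Fix a homogeneous pair. For a continuous function $\ell:\R_+\to\R$, consider the HOST controller
\begin{equation}\label{ctrl1}
u=v-\ell(t)(1+|v|)\pw{s}{1/2},\qquad \dot v\in-\ell(t)(1+|v|)\sg(s).
\end{equation}

\begin{montheo}\label{th2}
Set $\ell_0=\max\{12C_1,144\}$. There exists $C_2>0$, depending only on the pair, with the following property. Let $\gamma$ and $\varphi$ be locally Lipschitz on $\R_+$. Then the solutions of \eqref{chain}, \eqref{ctrl1} are defined on $\R_+$ and $u$ is continuous. If
\begin{equation}\label{ell}
\gamma\ell\ge\ell_0+\max\{|\dot\gamma|,|\dot\varphi|\}
\end{equation}
on an interval starting at $t_0$, then $z(t)=0$ at all times of that interval such that
\begin{equation}\label{settle}
t\ge t_0+C_2\big(\|z(t_0)\|+|\gamma(t_0)v(t_0)+\varphi(t_0)|\big).
\end{equation}
In particular, every constant $\ell\ge(\ell_0+\max\{\overline\gamma,\overline\varphi\})/\gamma_m$ stabilizes \eqref{chain}--\eqref{class} globally in finite time.
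\end{montheo}

{\bf Proof of Theorem~\ref{th2}.} Since $|\dot v|\le|\ell|(1+|v|)$, the variable $v$ is bounded on bounded intervals. Since $|s|^{1/2}$ grows at most linearly in $z$, the same holds for $z$. Solutions are thus global, and $u$ is continuous by \eqref{ctrl1}.

Set $\xi=\gamma v+\varphi$. Then $(z,\xi)$ solves \eqref{core} with
\[
g=1,\qquad k_P=k_I=\gamma\ell(1+|v|),\qquad d=\dot\gamma v+\dot\varphi .
\]
By \eqref{ell}, $k_I\ge|d|+\ell_0$. Hence \eqref{gains} holds with $g_0=1$, $k=\ell_0/3$ and $\kappa=\ell_0$. The corresponding $W$ and $\delta$ depend only on the pair. By homogeneity, $W$ is at most a constant times $\|z\|+|\xi|$, and \eqref{decay} concludes the proof. $\blacksquare$

\subsection{Stabilization of a perturbed chain of integrators: fixed time and optimal gain}

By a HOST controller we mean a time-invariant law
\begin{equation}\label{host}
u=U(z,v),\qquad \dot v\in G(z,v),\qquad v\in\R,
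\end{equation}
where $U$ is continuous with $U(0,v)=v$, and $G$ is locally bounded with closed graph and nonempty convex values. The interval $G(0,v)$ is the range of the switching which persists after convergence. Since this switching is the source of chattering, one wants the interval to be as small as possible.

\begin{proposition}\label{lower}
Let $\gamma_m<\gamma_M$. Assume that, for every $(\gamma,\varphi)$ verifying \eqref{class}, some solution of \eqref{chain}, \eqref{host} has $z(t)=0$ for all large $t$. Then $G(0,v)\supset[-\omega_0(v),\omega_0(v)]$ for every $v\in\R$.
\end{proposition}

{\bf Proof of Proposition~\ref{lower}.} Fix $v_0\in\R$, $\gamma_0\in(\gamma_m,\gamma_M)$, $|a_1|\le\overline\gamma$ and $|a_2|\le\overline\varphi$. For small $\vep>0$, the functions
\[
\gamma(t)=\gamma_0+\vep a_1\sin(t/\vep),\qquad \varphi(t)=-\gamma_0v_0+\vep a_2\sin(t/\vep)
\]
verify \eqref{class}. Once $z$ stays at zero, one has $v=u=u_*$. Since $u_*$ is smooth and $G$ has closed graph, $\dot u_*(t)\in G(0,u_*(t))$ for all large $t$. At large multiples of $2\pi\vep$ this reads $-(a_2+a_1v_0)/\gamma_0\in G(0,v_0)$. It remains to vary $a_1,a_2$ and let $\gamma_0$ tend to $\gamma_m$. $\blacksquare$

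\begin{rem}\label{rem2}
If $\overline\gamma>0$, Proposition~\ref{lower} excludes every bounded integrand. If $\overline\gamma=0$, a homogeneous controller still cannot attain the lower bound. Indeed, an integrand $G(z)$ of degree zero with closed graph verifies $G(z)\subset G(0)$. If $G(0)=[-\omega_0,\omega_0]$, then $v$ never catches up with $u_*(t)=v(0)+1+\omega_0t$.

Theorem~3 of the arXiv version of \cite{CHL} proposes, for varying $\gamma$, to reset the integral periodically. The resulting control is bounded along $z\equiv0$ and cannot compensate $\varphi(t)=\overline\varphi t$ when $\overline\varphi>0$. That statement thus needs a further restriction on $\varphi$, and we do not use it.
\end{rem}

We now show that the lower bound is attained, with an arbitrarily short settling time.

\begin{montheo}\label{th3}
Let $r\ge1$, $\gamma_m>0$ and $T>0$, and let $\omega:\R\to\R_+$ be Lipschitz. There exist gains $k,\mu>0$ and a continuous function $\sigma$ on $\R^r$, with $\sigma(0)=0$, such that the HOST controller
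\begin{equation}\label{ctrl2}
\begin{aligned}
u&=v-p,\qquad p=k(1+|v|)\pw{\sigma}{1/2}+k^2\pw{\sigma}{2},\\
\dot v&\in-\omega(v)\sg(\sigma)-\mu\big(\pw{p}{3/4}+\pw{p}{5/4}\big)
\end{aligned}
\end{equation}
has the following property. Let $\gamma\ge\gamma_m$ be measurable and locally bounded, and let $u_*=-\varphi/\gamma$ be locally Lipschitz with $|\dot u_*|\le\omega(u_*)$. Then, for every initial condition $(z(0),v(0))$, the solutions of \eqref{chain}, \eqref{ctrl2} are defined on $\R_+$, the control is continuous, and
\[
z(t)=0,\qquad u(t)=u_*(t)\qquad\text{for all }t\ge T .
\]
For $\omega=\omega_0$, this applies to the whole class \eqref{class}, and $G(0,v)=[-\omega_0(v),\omega_0(v)]$.
\end{montheo}

{\bf Proof of Theorem~\ref{th3}.} Let $L$ be a Lipschitz constant of $\omega$. For $S\ge0$, set
\[
R(S)=S^{1/2}+S^2,\qquad \psi(S)=S^{3/4}+S^{5/4}.
\]
We will use that $R(S)\ge S^{4/3}$, $\psi(S)\ge S$, $\psi(S/2)\ge\psi(S)/3$ and $\int_0^\infty dS/\psi(S)=2\pi$.

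\emph{Choice of the parameters.} Let $b\in(0,1/2]$ and $c,C$ be the constants of Proposition~\ref{pairs} below, which depend only on $r$ (take $b=1/2$ if $r=1$). Set $h(S)=\lambda S^{1/2}(1+S)^{1/2+b}$, with $\lambda$ so large that
\begin{equation}\label{hint}
\int_0^\infty\frac{dS}{c\,h(S)}\le\frac T3 .
\end{equation}
Then $h\le2\lambda R$ and $1/2\le Sh'/h\le1+b$. Proposition~\ref{pairs} provides an $h$-admissible pair, and we take $\sigma$ from Lemma~\ref{lem1}. Set
\[
M=\frac{32C_1\lambda}{\gamma_m},\qquad \mu=3L+\frac{18\pi}{T},\qquad C_3=\omega(0)+L+2\mu,
\]
and choose
\begin{equation}\label{kchoice}
k\ge\max\Big\{1,\ 2M,\ \Big(\frac{288\,C_3}{\gamma_m}\Big)^2,\ \frac{960}{\gamma_mT}\Big\}.
\end{equation}

Along a solution, set $\Lambda=1+|v|$, $\xi=v-u_*$ and $\eta=u-u_*=\xi-p$, so that $\dot z_r=\gamma\eta$. Our Lyapunov function is
\[
W=\max\{MR(V),\ |\xi|,\ 2|\eta|\}.
\]
The variables $p$ and $\sigma$ have the same sign, and
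\begin{equation}\label{pbound}
kR(|\sigma|)\le|p|\le\tfrac32W .
\end{equation}
We establish one estimate for each term of $W$.

\emph{(a) If $W=MR(V)>0$, then $\dot V\le-c\,h(V)$.} By \eqref{pbound} and $k\ge2M$, one has $|\sigma|\le V$. Hence $|s|\le2V$ and Item $(ii)$ applies.

\emph{(b) If $\xi\ne0$ and $|\eta|\le|\xi|/2$, then $\frac{d}{dt}|\xi|\le-\frac{6\pi}{T}\psi(|\xi|)$.} Here $p=\xi-\eta$ has the sign of $\xi$, and $|p|\ge|\xi|/2$. Therefore
\[
\frac{d}{dt}|\xi|\le\omega(u_*)-\omega(v)-\mu\psi(|\xi|/2)\le\Big(L-\frac\mu3\Big)\psi(|\xi|).
\]

\emph{(c) On an interval where $|\eta|>W/4$, the variable $\sigma$ is strictly monotone with speed at least $\gamma_m|\eta|/4$, and $|\eta|$ is nonincreasing.} On such an interval, $\eta$ has a constant sign $\epsilon$. Moreover, $\epsilon\dot z_r\ge\gamma_m|\eta|$ and
\[
2C_1h(V)\le4C_1\lambda W/M\le\gamma_m|\eta|/2 .
\]
Lemma~\ref{lem2} with $m=\gamma_m|\eta|/4$ gives the first assertion. Away from the only possible zero of $\sigma$, set
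\[
H:=|p|/|\sigma|=k\Lambda|\sigma|^{-1/2}+k^2|\sigma|\ \ge\ k .
\]
Since $\partial p/\partial\sigma\ge H/2$, $|\dot\Lambda|\le|\dot v|$ and $\epsilon\dot\sigma\ge\gamma_mW/16$, one gets
\[
\frac{d}{dt}|\eta|\le|\dot v|\big(1+k|\sigma|^{1/2}\big)+|\dot u_*|-\frac{\gamma_m}{32}HW .
\]
Now $|\dot v|\le C_3(\Lambda+|p|^{5/4})$ and $|\dot u_*|\le\omega(v)+LW\le C_3(\Lambda+W)$. Hence
\begin{equation}\label{etadot}
\frac{d}{dt}|\eta|\le C_3\Big(2\Lambda+W+k\Lambda|\sigma|^{1/2}+|p|^{5/4}+k|\sigma|^{1/2}|p|^{5/4}\Big)-\frac{\gamma_m}{32}HW .
\end{equation}
From $H\ge k$ and $H|p|=p^2/|\sigma|\ge k^2\Lambda^2$, we obtain
\[
\Lambda\le k^{-2}H|p|,\qquad W\le k^{-1}HW,\qquad k\Lambda|\sigma|^{1/2}\le|p|\le k^{-1}H|p| .
\]
From $|p|\ge k|\sigma|^{4/3}$ and $|p|\ge k^2\sigma^2$ respectively, we obtain
\begin{align*}
|p|^{5/4}&=\frac{|\sigma|}{|p|^{3/4}}\,H|p|\le k^{-3/4}H|p|,\\
k|\sigma|^{1/2}|p|^{5/4}&=\frac{k|\sigma|^{3/2}}{|p|^{3/4}}\,H|p|\le k^{-1/2}H|p| .
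\end{align*}
By \eqref{pbound}, the parenthesis in \eqref{etadot} is thus at most $9k^{-1/2}HW$. By \eqref{kchoice}, the right-hand side of \eqref{etadot} is nonpositive. Since $\eta$ is continuous, this proves (c).

\emph{The function $W$ is nonincreasing.} Consider a time where $W>0$, $\sigma=0$, and a term other than $MR(V)$ realizes the maximum. Then $\eta=\xi$ and $W=2|\eta|$, so this time is an isolated zero of $\sigma$ by (c). Near any other time where $W>0$, the function $W$ is a maximum of Lipschitz functions, as in the proof of Theorem~\ref{th1}. There, (a), (b) and (c) give $\dot W\le0$. Hence $W$ is nonincreasing. Consequently $z$ and $\xi$ are bounded, $v=u_*+\xi$ is bounded on bounded intervals, and the solution is defined on $\R_+$.

\emph{Settling time.} For $j\in\mathbb Z$, let $A=2^{j-1}k$ and assume that $W(t_0)\le A$. We estimate the time needed to reach $W\le A/2$, treating the three terms one after the other.

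By (c), the inequality $|\eta|\le A/4$ persists once it holds. Before that, $\sigma$ is monotone with speed at least $\gamma_mA/16$. By \eqref{pbound}, $|\sigma|\le\min\{2^{2j},2^{j/2}\}$. This first phase therefore lasts at most
\[
T_j^{(1)}=\frac{64}{\gamma_mk}\min\{2^{j},2^{-j/2}\}.
\]
From then on, (b) applies whenever $|\xi|\ge A/2$. Hence $|\xi|\le A/2$ holds for good after a further time at most
\[
T_j^{(2)}=\frac{T}{6\pi}\int_{A/2}^{A}\frac{dS}{\psi(S)} .
\]
From then on, (a) applies whenever $MR(V)\ge A/2$. Hence $W\le A/2$ after a further time at most
\[
T_j^{(3)}=\int_{R^{-1}(A/(2M))}^{R^{-1}(A/M)}\frac{dS}{c\,h(S)} .
\]
Summing over $j\in\mathbb Z$, we get $\sum_jT_j^{(1)}\le320/(\gamma_mk)\le T/3$ and $\sum_jT_j^{(2)}=T/3$. By \eqref{hint}, $\sum_jT_j^{(3)}\le T/3$. Whatever the value of $W(0)$, it follows that $W(T)\le2^{j-1}k$ for every $j\in\mathbb Z$. So $W$ vanishes on $[T,\infty)$. This gives $x=0$ and $u=u_*$, and \eqref{pbound} gives $z_r=\sigma=0$. $\blacksquare$

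\begin{rem}\label{rem3}
A HOST controller with $G(0,v)=[-\omega(v),\omega(v)]$ can hold $z$ at zero only while $|\dot u_*|\le\omega(u_*)$. Thus \eqref{ctrl2} rejects every perturbation compatible with its switching range.

The Lipschitz assumption on $\omega$ can also be relaxed. Let $\omega$ be continuous with $\inf\omega>0$, and assume that $\Theta(u)=\int_0^udv/\omega(v)$ maps $\R$ onto $\R$. The latter condition says that no solution of $|\dot u_*|\le\omega(u_*)$ blows up. Set $\tilde u=\Theta(u)$ and $\tilde u_*=\Theta(u_*)$. Then $|\dot{\tilde u}_*|\le1$ and, along a solution, $\gamma(u-u_*)=\tilde\gamma(\tilde u-\tilde u_*)$ with $\tilde\gamma\ge\gamma_m\inf\omega$ measurable and locally bounded. It suffices to generate $\tilde u$ by \eqref{ctrl2}, designed for the constant rate $1$ and the lower bound $\gamma_m\inf\omega$.
\end{rem}

\subsection{Stabilization of a perturbed chain of integrators: unknown bounds and unknown sign}

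By Proposition~\ref{lower}, no controller of the form \eqref{host} works for all values of the bounds. We therefore return to \eqref{ctrl1}, with a homogeneous pair fixed once for each $r$, and let $\ell$ vary. If $\gamma$ and $\varphi$ are Lipschitz and $\inf\gamma>0$, Theorem~\ref{th2} already shows that any continuous $\ell(t)\to+\infty$ gives finite-time convergence. The following rule keeps $\ell$ bounded and also finds the sign of $\gamma$.

Set $t_1=0$. Stage $j\ge1$ starts at time $t_j$, with $\ell=(-1)^jj$, and runs as follows.
\begin{enumerate}
\item Keep $\ell$ constant for a time $T_j=j(1+t_j)(1+|v(t_j)|+\|z(t_j)\|)$.
\item Keep it constant on successive intervals of length one, until the end of the first such interval on which $z$ was not identically zero.
\item If there is such an interval, move $\ell$ linearly to $(-1)^{j+1}(j+1)$ in one unit of time, and then start stage $j+1$.
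\end{enumerate}

\begin{montheo}\label{th4}
Let $\gamma$ and $\varphi$ be any Lipschitz functions on $\R_+$ with $\inf|\gamma|>0$. Consider \eqref{chain}, \eqref{ctrl1} with the above rule. Then every solution is defined on $\R_+$, the control is continuous, and $z(t)=0$ for all large $t$. The gain $\ell$ is eventually constant, and it admits a bound independent of the initial condition.
\end{montheo}

{\bf Proof of Theorem~\ref{th4}.} Each stage lasts at least one unit of time, so $\ell$ is continuous with $|\ell(t)|\le t+2$. By Theorem~\ref{th2}, solutions are global and $u$ is continuous.

Let $B$ bound $|\gamma(0)|$, $|\varphi(0)|$ and the two Lipschitz constants. Then $|\gamma v+\varphi|\le B(1+t)(1+|v|)$. Let $j_*$ be the least integer $j$ such that $(-1)^j$ is the sign of $\gamma$ and
\[
j\ge\max\big\{(\ell_0+B)/\inf|\gamma|,\ C_2(1+B)\big\}.
\]
Suppose that stage $j_*$ is reached. Then \eqref{ell} holds during its first two steps, and \eqref{settle} with $t_0=t_{j_*}$ holds for $t\ge t_{j_*}+T_{j_*}$. Hence $z$ vanishes on all the intervals of the second step, and the stage never ends. In all cases, therefore, some stage $j\le j_*$ never ends. By the rule, this means that $z=0$ on $[t_j+T_j,\infty)$. Moreover $|\ell|\le j_*$. $\blacksquare$

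\subsection{Construction of admissible feedbacks $\alpha$ and Lyapunov functions $V$}\label{sec:pairs}

Throughout this subsection, $n=r-1\ge1$.

\subsubsection{Korobov's controller}
We adapt the construction of \cite{Korobov,PEP} to a general rate $h$.

\begin{proposition}\label{pairs}
There exist $b\in(0,1/2]$ and $c,C>0$, depending only on $r$, with the following property. Let $h$ be positive and $C^1$ on $(0,\infty)$, with $h(0)=0$ and $1/2\le Sh'(S)/h(S)\le1+b$. Then there exists an $h$-admissible pair with constants $c,C$. For $h(S)=\sqrt S$, it is a homogeneous pair.
\end{proposition}

{\bf Proof of Proposition~\ref{pairs}.} Let $N=\operatorname{diag}(n,\dots,1)$ and $f(t)=\exp(-tJ_n)e_n$. The components of $f$ are $(-t)^{n-i}/(n-i)!$. Hence $t\dot f=(N-I)f$, and the matrix
\[
X=\int_0^\infty e^{-t}ff^Tdt
\]
is positive definite. Integrating the derivatives of $e^{-t}ff^T$ and of $te^{-t}ff^T$ over $\R_+$, we get
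\[
J_nX+XJ_n^T+X=e_ne_n^T,\qquad NX+XN=X+\int_0^\infty te^{-t}ff^Tdt .
\]
Set $K=-e_n^TX^{-1}$ and $F=J_n+e_nK$. Let $P$ be the multiple of $X^{-1}$ such that $e_n^TPe_n=1/64$. The two identities give $PF+F^TP\le-P$ and $PN+NP>0$. Choose $\nu\ge1$ such that $w^TPNw\le\nu\,w^TPw$ for all $w$, and set $b=1/(2\nu)$. For $w^TPw=1$ and $\theta\in[-b,1/2]$, one then has
\begin{equation}\label{ellipse}
w^TPFw\le-\tfrac12,\qquad |w^TPe_n|\le\tfrac18,\qquad \tfrac12\le w^TP(I+\theta N)w\le1+\tfrac\nu2 .
\end{equation}

For $S>0$, set $\tau=S/h(S)$ and $D(S)=S\operatorname{diag}(\tau^n,\dots,\tau)$. Then $SD'=(I+\theta N)D$, where $\theta=1-Sh'/h\in[-b,1/2]$. Write $|w|_P=(w^TPw)^{1/2}$, and let $x\neq0$. By \eqref{ellipse}, the derivative of $\ln|D(S)^{-1}x|_P$ with respect to $\ln S$ lies in $[-1-\nu/2,-1/2]$. Hence the equation
\[
|D(V)^{-1}x|_P=1
\]
defines a positive $C^1$ function $V(x)$, which tends to zero as $x\to0$ and to infinity as $|x|\to\infty$. Set $w=D(V)^{-1}x$ and $\alpha=VKw$, with $V(0)=\alpha(0)=0$. Since $w$ stays on a fixed ellipsoid, $|\alpha|/V$ is bounded by a constant depending only on $r$.

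We have $\LL x=J_nx+z_re_n$ and $z_r=VKw+s$. Differentiating $w=D(V)^{-1}x$ gives
\[
V\LL w=h(V)\Big(Fw+\frac sVe_n\Big)-(\LL V)(I+\theta N)w .
\]
Since $w^TP\LL w=0$, it follows that
\[
\LL V=h(V)\,\frac{w^TPFw+(s/V)\,w^TPe_n}{w^TP(I+\theta N)w}.
\]
By \eqref{ellipse}, Item $(ii)$ holds with $c=1/(4+2\nu)$. The last two formulas also bound $|\LL V|$ and $|V\LL w|$ by $(1+|z_r|/V)h(V)$ times a constant depending only on $r$. As $\LL\alpha=(\LL V)Kw+KV\LL w$, Item $(i)$ follows.

Finally, if $h(S)=\sqrt S$, then $D(\vep^2S)=\operatorname{diag}(\vep^{r+1},\dots,\vep^3)D(S)$. Hence $V$ and $\alpha$ are homogeneous of degree two. $\blacksquare$

\subsubsection{Arbitrary homogeneous controllers}
Theorems~\ref{th1}, \ref{th2} and~\ref{th4} do not require this particular feedback. Let $\alpha$ be homogeneous of degree two and $C^1$ outside the origin, and assume that $\dot x=J_nx+\alpha(x)e_n$ is asymptotically stable. By Rosier's theorem \cite{Rosier}, a continuous homogeneous vector field with an asymptotically stable origin has a positive definite homogeneous $C^1$ Lyapunov function with negative definite derivative. Let $V_0$ be the power of that function which has degree two. Since $\partial_nV_0$ has degree $-1$, there exist $c_0,C_0>0$ such that
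\[
\LL V_0\le-c_0V_0^{1/2}+C_0|s|V_0^{-1/2}.
\]
Item $(ii)$ then holds for $V=c_0V_0/(4C_0)$, and Item $(i)$ follows from homogeneity. Thus $(\alpha,V)$ is a homogeneous pair. Note that only $\alpha$ enters the controller \eqref{ctrl1}.

\section{Examples}\label{sec3}

\subsection{The double integrator}
For $r=2$, take $\alpha=-\pw{z_1}{2/3}$ and $V=|z_1|^{2/3}/4$. Then $|\alpha|=4V$, $|\LL\alpha|=|z_2|/(3\sqrt V)$ and $\LL V=z_2\sg(z_1)/(12\sqrt V)$. This is a homogeneous pair with $C=4$ and $c=1/6$. The sliding variable in \eqref{ctrl1} is then simply $s=z_2+\pw{z_1}{2/3}$.

\subsection{An unbounded perturbation}
Let $r$ be arbitrary. Take the coefficient $\gamma(t)=3+\frac12\sin(t/2)$ used in the simulations of \cite{CHL}, together with the ramp $\varphi(t)=t$. At the multiples of $4\pi$ one has $\dot u_*(t)=t/36-1/3$. Hence every controller \eqref{host} with a bounded integrand fails to keep $z$ at zero for all large times. Here \eqref{class} holds with $\gamma_m=5/2$, $\gamma_M=7/2$, $\overline\gamma=1/4$ and $\overline\varphi=1$. Theorem~\ref{th2} gives finite-time convergence for every constant $\ell\ge2(\ell_0+1)/5$. Theorem~\ref{th3} gives convergence before any prescribed time, with the switching amplitude $\omega_0(v)=(4+|v|)/10$, which is the least possible for these bounds.

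\section{Conclusion}
For every order and all values of the bounds, the perturbed chain \eqref{chain}--\eqref{class} can be stabilized by a continuous HOST controller. The settling time can be prescribed independently of the initial condition, and the switching range can be reduced to its minimum $[-\omega_0(v),\omega_0(v)]$. Exact finite-time convergence remains possible when the bounds and the sign of $\gamma$ are unknown. Apart from the switching amplitude, our gains have not been optimized. All the results assume exact continuous-time measurement of $z$, and the effects of noise and sampling remain to be studied.

\end{document}
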